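\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\K{{\mathcal K}^{2n}}
\def\E{{\mathcal E}}
\def\eps{\varepsilon}

\begin{document}
\title{An Elementary Proof of the Symplectic Brunn-Minkowski Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\it {\bf Abstract:} We give a short, self-contained proof of
the Brunn-Minkowski inequality of Artstein-Avidan and Ostrover for the
Ekeland-Hofer-Zehnder capacity. It covers all convex bodies, all
$p$-sums and the case of equality. Its tools are the Arzel\`a-Ascoli
theorem, the triangle inequality and the nearest-point map of a convex
set.}

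\section{Introduction and Results}

Artstein-Avidan and Ostrover~\cite{AO} showed that the square root of
the Ekeland-Hofer-Zehnder capacity is superadditive under Minkowski
addition. The purpose of this note is to replace the analytic part of
their proof by a simple criterion for a loop to fit into a convex
body. We first fix the terminology, then state the theorem and compare
the proofs.

\subsection{Sums of Convex Bodies}

Let $\K$ be the set of compact convex subsets of $\R^{2n}$ with interior
points, and let $h_K(u)=\max_{x\in K}\langle x,u\rangle$ be the support
function of $K\in\K$. For $p\ge1$, Firey's $p$-sum~\cite{F} is the body
$K+_pT$ with support function $(h_K^p+h_T^p)^{1/p}$. When $p>1$ it is
understood that $K$ and $T$ contain the origin. When $p=1$ there is no
such restriction, and $K+_1T$ is the Minkowski sum $K+T$.

\subsection{Closed Characteristics and the Capacity}

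Write $\omega(u,v)=\langle Ju,v\rangle$, where $J$ is multiplication by
$i$ on $\R^{2n}={\mathbb C}^n$. A {\it loop} is a Lipschitz map
$z:[0,1]\to\R^{2n}$ with $z(0)=z(1)$. Its {\it action} is
\[ \A(z)=\frac12\int\omega(z,\dot z), \]
where, as everywhere below, an integral without limits is taken over
$[0,1]$. A {\it closed characteristic} of $K\in\K$ is a non-constant
loop $\gamma$ in $\partial K$ such that $\dot\gamma\in JN_K(\gamma)$
almost everywhere. Here $N_K(x)=\{u:\langle x,u\rangle=h_K(u)\}$ is the
cone of outer normals at $x$. If $\partial K$ is smooth, these loops are
the periodic Hamiltonian orbits on $\partial K$, up to parametrization.

For a smooth body $K$, the Ekeland-Hofer-Zehnder capacity $c(K)$ is the
least action of a closed characteristic~\cite{EH,HZ}. As in~\cite{AO},
we take this as the definition. Like every capacity, $c$ is translation
invariant, monotone under inclusion and homogeneous of degree two, and
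this determines it on all of $\K$. A {\it capacity carrier} of $K$ is a
closed characteristic of action $c(K)$.

\subsection{Main Result}

\begin{theorem}[Artstein-Avidan and Ostrover]\label{main}
Let $p\ge1$ and $K,T\in\K$. Then
\begin{equation}\label{BM}
c(K+_pT)^{\frac p2}\ \ge\ c(K)^{\frac p2}+c(T)^{\frac p2}.
\end{equation}
Equality occurs exactly when there are capacity carriers $\gamma_K$ of
$K$ and $\gamma_T$ of $T$ which are homothetic,
\begin{equation}\label{homothety}
\gamma_T=r\gamma_K+v\qquad(r>0,\ v\in\R^{2n}),
\end{equation}
and which, if $p>1$, also satisfy
\begin{equation}\label{extra}
\omega(v,\dot\gamma_K)=0\quad\text{almost everywhere.}
\end{equation}
\end{theorem}

These are Theorems 1.4 and 1.5 of~\cite{AO}. Condition (\ref{extra}) is
not written in the statement there. It says that the homothety respects
the Hamiltonian parametrizations used in the original proof, and without
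it the equality criterion is false for $p>1$. Both points are verified
in Section~\ref{sec-remarks}.

The proofs known to us rest on Clarke's dual action
principle~\cite{C1,C2}. One minimizes a power of the support function
over a Sobolev space by weak compactness, derives an Euler equation with
Lagrange multipliers, inverts it by the Legendre transform, and rescales
the solution onto $\partial K$. This is done for the exponent $2$
in~\cite{HZ}. In~\cite{AO} it is done for every exponent greater than
$1$, and the exponent $1$ is reached by a limit. For non-smooth bodies
the Euler equation becomes an inclusion between
subdifferentials~\cite{C2,AO2}.

We keep from~\cite{AO} the idea of writing $c^{1/2}$ as a minimum of
quantities that are additive in the body. The formula,
Proposition~\ref{prop} below, is known. It goes back to
Clarke~\cite{C1}, and appears in terms of length in~\cite{AO,AK}. Our
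contribution is its proof. The triangle inequality shows that a shortest
loop of given action, suitably dilated, can be translated into $K$, and
its length then forces it to be a closed characteristic. This uses no
weak topology, multiplier rule, Euler equation or Legendre transform.
Neither the support function nor the gauge of $K$ is differentiated, so
corners and flat faces need no extra care. Moreover, one minimization
problem serves for all $p$, including the equality case.

Two further ideas come from earlier work. Maximizing the action under a
pointwise bound on the speed, which we do to obtain a shortest loop, is
due to Abbondandolo and Majer~\cite{AM}, who pass from there to
characteristics by Lagrange multipliers. Asking whether a curve can be
translated into a body is the basis of the elementary theory of shortest
billiard trajectories of Bezdek and Bezdek~\cite{BB}, which was used
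in~\cite{ABKS} to reprove the billiard case of (\ref{BM}).

\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec-ingredient}
proves the formula for $c^{1/2}$, using one lemma, and
Section~\ref{sec-proof} deduces Theorem~\ref{main}.
Section~\ref{sec-remarks} comments on the equality condition. The lemma
is proved in Section~\ref{sec-lemma}.

\section{The Main Ingredient}\label{sec-ingredient}

For $K\in\K$ we measure vectors and loops by
\[ \sigma_K(v)=\max_{x\in K}\omega(x,v)=h_K(-Jv),\qquad
   L_K(z)=\int\sigma_K(\dot z). \]
The length $L_K$ satisfies the triangle inequality
$L_K(z+\xi)\le L_K(z)+L_K(\xi)$. Since $\int\dot z=0$, it does not change
when $K$ is translated. Placing the origin in the interior of $K$, we see
that $L_K$ is positive on non-constant loops.

\begin{proposition}\label{prop}
For every $K\in\K$,
\[ 2\,c(K)^{\frac12}=\min\{L_K(z)\ :\ \A(z)=1\}. \]
A loop $z$ is a minimizer if and only if some translate of
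$c(K)^{\frac12}z$ is a capacity carrier of $K$.
\end{proposition}

To connect length with characteristics, observe that a non-constant loop
$\gamma$ is a closed characteristic if and only if
\begin{equation}\label{char}
\gamma\ \text{lies in}\ K\qquad\text{and}\qquad L_K(\gamma)=2\A(\gamma).
\end{equation}
Indeed, a loop in $K$ satisfies
$\omega(\gamma,\dot\gamma)\le\sigma_K(\dot\gamma)$, so for such a loop the
equation in (\ref{char}) means that
\begin{equation}\label{pointwise}
\omega(\gamma,\dot\gamma)=\sigma_K(\dot\gamma)\quad\text{almost everywhere.}
\end{equation}
This is the condition $\dot\gamma\in JN_K(\gamma)$. It makes $\gamma$
locally constant while in the interior of $K$, where $N_K=\{0\}$. A
solution that meets the interior is therefore constant, and all other
solutions lie in $\partial K$.

The equation in (\ref{char}) can be arranged by dilating any loop of
positive action. The inclusion will come from the following lemma, whose
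proof is in Section~\ref{sec-lemma}.

\begin{lemma}\label{fit}
Let $K\in\K$ and let $z$ be a loop. If
$\int\omega(z,\dot\xi)\le L_K(\xi)$ for every loop $\xi$, then some
translate of $z$ lies in $K$.
\end{lemma}

\begin{proof}[{\bf Proof of Proposition~\ref{prop}.}]
We may assume that the origin is interior to $K$, so that
$\sigma_K(v)\ge\delta|v|$ for some $\delta>0$. Integration by parts shows
that $\int\omega(z,\dot w)$ is symmetric in the loops $z$ and $w$.

\smallskip
\noindent{\bf First step: a minimizer exists.} Let $\E$ be the set of
loops $w$ with $w(0)=0$ and $\sigma_K(w(t)-w(s))\le t-s$ for all $s\le t$.
These loops are $\delta^{-1}$-Lipschitz and have $L_K(w)\le1$. By the
Arzel\`a-Ascoli theorem, $\E$ is compact in the uniform norm. The action
is continuous on $\E$, because
$\A(z)-\A(w)=\frac12\int\omega(z-w,\dot z+\dot w)$. Let $w_0$ maximize it.

If $\A(z)=1$, then the loop $(z-z(0))/L_K(z)$, parametrized by
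$L_K$-arclength, belongs to $\E$ and has action $L_K(z)^{-2}$. Hence
$\A(w_0)\ge L_K(z)^{-2}>0$. So $\A(w_0)^{-1/2}w_0$ has action $1$ and length
at most $L_K(z)$, and it is a minimizer. Denote the minimum by $2a>0$.
Then
\begin{equation}\label{iso}
4a^2\A(w)\le L_K(w)^2\qquad\text{for every loop }w,
\end{equation}
by scaling if $\A(w)>0$, and trivially otherwise.

\smallskip
\noindent{\bf Second step: minimizers give characteristics.} Let $z$ be
any minimizer. For a loop $\xi$ and $\eps>0$, apply (\ref{iso}) and the
triangle inequality to $z+\eps\xi$:
\[ 4a^2\Big(1+\eps\int\omega(z,\dot\xi)+\eps^2\A(\xi)\Big)
   \ \le\ \big(2a+\eps L_K(\xi)\big)^2. \]
Cancelling $4a^2$, dividing by $4a\eps$ and letting $\eps\to0$ gives
$\int\omega(az,\dot\xi)\le L_K(\xi)$. By Lemma~\ref{fit}, a translate
$\gamma$ of $az$ lies in $K$. As $L_K(\gamma)=2a^2=2\A(\gamma)$, it is a
closed characteristic of action $a^2$, by (\ref{char}).

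Conversely, every closed characteristic $\gamma$ has
$2\A(\gamma)=L_K(\gamma)>0$, so (\ref{iso}) gives $\A(\gamma)\ge a^2$. If
$\A(\gamma)=a^2$, then $\gamma/a$ has action $1$ and length $2a$, and is a
minimizer.

Thus $a^2$ is the least action of a closed characteristic, and it remains
to note that $a^2=c(K)$. For smooth $K$ this is the definition. It follows
for all $K$, since both sides are monotone and homogeneous of degree two
in $K$, and there is a smooth body between $K$ and $(1+\eps)K$ for each
$\eps>0$.
\end{proof}

\section{Proof of the Main Result}\label{sec-proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}.}]
Put $S=K+_pT$, $a=c(K)^{1/2}$ and $b=c(T)^{1/2}$. After dilating $K$ and
$T$ by a common factor, we may assume that $a^p+b^p=1$. The convexity of
$s\mapsto s^p$ gives
\begin{equation}\label{mean}
\sigma_S=\Big(a^p\big(\tfrac{\sigma_K}{a}\big)^p
  +b^p\big(\tfrac{\sigma_T}{b}\big)^p\Big)^{\frac1p}
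  \ \ge\ a^{p-1}\sigma_K+b^{p-1}\sigma_T .
\end{equation}
For $p=1$ this is an identity. For $p>1$ it is an equality exactly where
$\sigma_K/a=\sigma_T/b$. By (\ref{mean}) and Proposition~\ref{prop}, every
loop $z$ of action $1$ satisfies
\begin{equation}\label{chain}
L_S(z)\ \ge\ a^{p-1}L_K(z)+b^{p-1}L_T(z)\ \ge\ 2a^p+2b^p=2.
\end{equation}
The minimum of the left side is $2c(S)^{1/2}$. Hence $c(S)\ge1$, which is
(\ref{BM}).

Since this minimum is attained, $c(S)=1$ if and only if some $z$ of action
$1$ gives equality twice in (\ref{chain}). By Proposition~\ref{prop}, the
second inequality is an equality exactly when $az$ and $bz$ have
translates $\gamma_K$ and $\gamma_T$ that are carriers of $K$ and $T$.
Such a pair satisfies (\ref{homothety}) with $r=b/a$. Conversely, every
pair of carriers satisfying (\ref{homothety}) arises in this way:
comparing actions gives $r=b/a$, and one takes $z=\gamma_K/a$. This
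settles the case $p=1$. For such a pair, (\ref{pointwise}) gives
\[ \frac{\sigma_T(\dot z)}b-\frac{\sigma_K(\dot z)}a
  =\omega\Big(\frac{\gamma_T}b-\frac{\gamma_K}a,\dot z\Big)
  =\frac{\omega(v,\dot\gamma_K)}{ab}\quad\text{almost everywhere.} \]
So for $p>1$ the first inequality in (\ref{chain}) is also an equality
exactly when (\ref{extra}) holds.
\end{proof}

\section{Remarks on the Equality Case}\label{sec-remarks}

The following remarks relate Theorem~\ref{main} to the wording
of~\cite{AO}. They are not used in the proof.

\begin{remark}
In (\ref{homothety}) it makes no difference whether carriers are regarded
as loops or as subsets of $\R^{2n}$. A carrier parametrized by arclength is
a simple closed curve, since a double point would split it into two closed
characteristics of smaller action. Its orientation is fixed by the sign of
its action. Hence its image determines it up to parametrization.
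\end{remark}

\begin{remark}
The proof in~\cite{AO} takes the origin interior to both bodies, and
parametrizes each carrier as an orbit of a multiple of the squared gauge
function. By Euler's formula, this is the parametrization in which
$\omega(\gamma,\dot\gamma)$ is constant. Suppose that $\gamma_K$ is so
parametrized and that (\ref{homothety}) holds. Then
\[ \omega(\gamma_T,\dot\gamma_T)
   =r^2\omega(\gamma_K,\dot\gamma_K)+r\,\omega(v,\dot\gamma_K), \]
and the last term has mean zero. Thus $\gamma_T$ is also so parametrized if
and only if (\ref{extra}) holds. For $p>1$, then, equality in (\ref{BM})
means precisely that two carriers are homothetic as parametrized
Hamiltonian orbits.
\end{remark}

\begin{remark}
For $p>1$, homothety of the images is not enough. Let $K$ be the unit disc
in $\R^2$ and let $T=K+v$ with $0<|v|<1$. The carriers are the two boundary
circles. By (\ref{mean}), $K+_pT$ properly contains $2^{1/p-1}(K+T)$, which
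is a disc of radius $2^{1/p}$. In the plane $c$ is the area, so
$c(K+_pT)^{p/2}>2\pi^{p/2}$ and (\ref{BM}) is strict.
\end{remark}

\section{Proof of Lemma~\ref{fit}}\label{sec-lemma}

We use nearest points, as in the usual proof of the separation theorem.
The hypothesis is unchanged when $z$ is translated, because
$\int\dot\xi=0$. The function
\[ f(y)=\int{\rm dist}(z-y,K)^2,\qquad y\in\R^{2n}, \]
is continuous and tends to infinity with $|y|$. After translating $z$, we
may therefore assume that $f$ is smallest at $y=0$.

Write $z(t)=x(t)+u(t)$, where $x(t)$ is the point of $K$ nearest to $z(t)$.
Then $u$ is continuous and $u(t)\in N_K(x(t))$, that is,
$h_K(u)=\langle x,u\rangle$. The mean $\bar u=\int u$ vanishes, since
\[ f(0)\ \le\ f(\bar u)\ \le\ \int|u-\bar u|^2\ =\ f(0)-|\bar u|^2. \]
Hence $\xi(t)=\int_0^tJu$ is a loop. For this loop the hypothesis reads
\[ 0\ \ge\ \int\big(\omega(z,Ju)-\sigma_K(Ju)\big)
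   =\int\big(\langle z,u\rangle-\langle x,u\rangle\big)=\int|u|^2. \]
So $u=0$, and $z$ lies in $K$. \hfill$\square$

\end{document}
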